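\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{{\rm op}}
\newcommand{\qc}{{\rm qc}}
\newcommand{\rc}{{\rm rc}}
\newcommand{\Rb}{\overline R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sym}{sym}
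\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\title{Tresca plasticity as the effective behavior of elastic\\ Cosserat solids with small couple modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the macroscopic behavior of a geometrically nonlinear Cosserat solid with shear-stretch energy
\[
\mu\,\|\sym(\Rb^TF-\id)\|^2+\mu_c\,\|\skw(\Rb^TF-\id)\|^2,
\]
a convex volumetric energy and vanishing internal length, when the couple modulus $\mu_c$ is zero or small. For $\mu_c=0$ and in every dimension $n\ge3$, the effective energy depends only on $\det F$, so the material is a fluid. For $n=3$ and $\mu_c\to0$, the rescaled Dirichlet problem $\Gamma$-converges to Hencky's model of perfect plasticity, with Tresca's yield condition and the shear yield stress $\sqrt{8\mu\mu_c}$. We also compute the leading term of the effective energy at every finite isochoric strain. The upper bounds come from twinned slip bands, which the relaxed polar factors make cheap. The matching lower bounds combine the recently proved quasiconvexity of the Burkholder--\v Sver\'ak function with a change of variables that collapses the set of large strains.
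\end{abstract}

{\small
\noindent\textbf{Keywords:} Cosserat theory, couple modulus, relaxed polar factor, quasiconvex envelope, microstructure, Hencky plasticity, Tresca yield condition, $\Gamma$-convergence.

\noindent\textbf{AMS subject classification:} 49J45, 74A35, 74B20, 74C05, 74G65, 74N15.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}

The state of a Cosserat body $\Omega\subset\R^n$ consists of a deformation $\varphi$ and a field of microrotations $\Rb:\Omega\to\SO(n)$. We study the energy
\begin{equation}\label{eq:I}
I(\varphi,\Rb)=\int_\Omega W_{\mu,\mu_c}(\Rb\,;\nabla\varphi)+h(\det\nabla\varphi)+\mu L_c^2\,\|\nabla\Rb\|^2\,dx,
\end{equation}
where
\[
W_{\mu,\mu_c}(\Rb\,;F)=\mu\,\|\sym(\Rb^TF-\id)\|^2+\mu_c\,\|\skw(\Rb^TF-\id)\|^2
\]
and $h:(0,\infty)\to[0,\infty)$ is convex. Deformations are Lipschitz and satisfy $\det\nabla\varphi>0$ almost everywhere. We choose units such that
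\[
\mu=1,\qquad \mu_c=\delta^2,\qquad 0\le\delta<1 .
\]
Every measurable field of rotations is a limit in measure of smooth ones. Hence, as the internal length $L_c$ tends to zero, the infimum of \eqref{eq:I} over $\Rb$ decreases to $\int_\Omega W_\delta(\nabla\varphi)\,dx$, with the reduced energy
\[
W_\delta(F):=\min_{R\in\SO(n)}W_{1,\delta^2}(R\,;F)+h(\det F).
\]
We set $W_\delta(F)=+\infty$ if $\det F\le0$. The body can lower its energy further by forming microstructure. This leads to the following question.

\begin{prob}\label{prob}
For zero and for small couple modulus, find the effective energy
\[
W_\delta^\qc(F):=\inf\Big\{\int_{(0,1)^n}W_\delta(F+\nabla v)\,dx\;:\;v\in W^{1,\infty}_0\big((0,1)^n;\R^n\big)\Big\}
\]
and the effective boundary value problem.
\end{prob}

We write $\sca XY=\tr(X^TY)$. The Frobenius norm is $\|X\|$, the operator norm is $\|X\|_\op$, and $\|X\|_*$ is the sum of the singular values. The singular values of $F$ are $\nu_1\ge\dots\ge\nu_n$, and
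\[
E=E(F):=\diag(\nu_1-1,\dots,\nu_n-1).
\]
Thus $\|E\|=\dist(F,\SO(n))$ on $\GL^+(n)$. The eigenvalues $e_i$ and $\sigma_i$ of symmetric matrices $e$ and $\sigma$ are also listed in decreasing order. A \emph{test map} is a compactly supported Lipschitz map $\R^n\to\R^n$. A continuous function $G$ is quasiconvex if $\int_{\R^n}\big(G(F+\nabla v)-G(F)\big)\,dx\ge0$ for all $F$ and all test maps $v$.

\subsection{Previous results}

The minimizing rotations in the definition of $W_\delta$ are the relaxed polar factors. Fischle and Neff found them in dimensions two and three \cite{FN1,FN2}. Borisov, Fischle and Neff proved their optimality in all dimensions.

\begin{theo}[\cite{BFN}]\label{theo:BFN}
For $F\in\GL^+(n)$,
\[
\min_{R\in\SO(n)}\|\sym(R^TF-\id)\|^2=\sum_{i=1}^n(\nu_i-1)^2-\frac12\sum_{2j\le n}(\nu_{2j-1}+\nu_{2j}-2)_+^2 .
\]
\end{theo}

The formula is stated in \cite{BFN} for distinct singular values, and it extends by continuity.

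Two mechanical questions motivate this line of work. Neff argued that a continuous solid should have $\mu_c=0$ \cite{Neff}, which raises the question of what material this choice describes at finite strain. Fischle, Neff and Raabe compared relaxed polar factors with lattice rotations in plastically indented copper, and proposed a possible link with plasticity on the basis of modelling assumptions \cite{FNR}. A pointwise formula cannot decide either question, since it ignores the compatibility of the deformation.

Cosserat microstructure has been studied in one-dimensional simple shear \cite{NM}. Effective energies are known for the planar Biot energy, which is the reduced shear-stretch energy for $\mu_c\ge\mu$; see \cite{Sil,MGK}. To our knowledge, no effective energy has been determined for the three-dimensional model.

Our first result settles the case $\mu_c=0$. It allows $h\equiv0$.

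\begin{theo}[Zero couple modulus]\label{theo:fluid}
Let $n\ge3$, and let $\phi$ be the convex envelope on $(0,\infty)$ of the function $d\mapsto\inf\{W_0(A):\det A=d\}$. Then
\[
W_0^\qc(F)=\phi(\det F)\qquad\text{for all }F\in\GL^+(n).
\]
In particular, $W_0^\qc(F)=h(\det F)$ if $\det F\ge1$.
\end{theo}

So the material has no resistance to shear. The other two results identify the resistance produced by a small positive $\mu_c$. They use the following hypothesis.

\begin{ass}\label{ass}
We have $n=3$ and $h(d)=\frac\lambda2(d-1)^2+o\big((d-1)^2\big)$ as $d\to1$, with $\lambda>0$.
\end{ass}

Put $\tau:=2\sqrt2$. In physical units, $\delta\tau$ is the stress $\sqrt{8\mu\mu_c}$.

\begin{theo}[Finite strains]\label{theo:finite}
Under Assumption~\ref{ass}, for every $F\in\SL(3)$,
\[
\lim_{\delta\to0}\frac{W_\delta^\qc(F)}{\delta}=\tau\,\cD(F),\qquad
\cD(F):=\begin{cases}\nu_1-1/\nu_1,&\nu_2\le1,\\ \nu_1+\nu_2-\nu_3-1,&\nu_2\ge1.\end{cases}
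\]
\end{theo}

Elastic and plastic effects balance at strains of order $\delta$. To describe this regime, let
\[
\cK:=\{k\in\Sym(3):k\le\tfrac12(\tr k)\,\id\}
\]
and define, for $e\in\Sym(3)$,
\begin{equation}\label{eq:f}
f(e):=\frac\lambda2(\tr e)^2+\min\Big\{\|e-k-p\|^2+\tau\|p\|_*\;:\;k\in\cK,\ p\in\Sym(3),\ \tr p=0\Big\}.
\end{equation}
This is a Hencky energy. It is the infimal convolution of the elastic energy $\dist^2(e,\cK)+\frac\lambda2(\tr e)^2$ with the support function of Tresca's set of admissible stresses,
\begin{equation}\label{eq:tresca}
\{\sigma\in\Sym(3):\sigma_1-\sigma_3\le2\tau\}.
\end{equation}

Let $\Omega\subset\R^3$ be a bounded domain that is star-shaped with respect to a ball, and let $u_0\in C_c^1(\R^3;\R^3)$. Let $\cA$ be the set of Lipschitz maps that agree with $u_0$ outside $\Omega$. For $u\in\cA$ put
\[
\cE_\delta(u):=\frac1{\delta^2}\int_\Omega W_\delta(\id+\delta\nabla u)\,dx,\qquad
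\cE(u):=\int_\Omega f(\sym\nabla u)\,dx .
\]
Extend both functionals by $+\infty$ to $L^1(\R^3;\R^3)$, and let $\overline\cE$ be the lower semicontinuous envelope of $\cE$. This is the usual relaxation in Hencky's theory, which admits displacements of bounded deformation \cite{Temam}. The following is our main result.

\begin{theo}[Hencky--Tresca limit]\label{theo:main}
Under Assumption~\ref{ass}, the following hold as $\delta\to0$.
\begin{enumerate}
\item[(i)] Every sequence $u_\delta$ with $\cE_\delta(u_\delta)$ bounded has a subsequence that converges in $L^1$.
\item[(ii)] The functionals $\cE_\delta$ $\Gamma$-converge to $\overline\cE$ in $L^1$.
\end{enumerate}
Consequently, almost minimizers of $\cE_\delta$ subconverge to minimizers of $\overline\cE$, and
\[
\lim_{\delta\to0}\ \lim_{L_c\to0}\ \frac1{\delta^2}\inf_{u\in\cA,\ \Rb}I({\rm id}+\delta u,\Rb)=\inf_{u\in\cA}\int_\Omega f(\sym\nabla u)\,dx .
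\]
\end{theo}

\subsection{Solution strategy and state of the art}

By Theorem~\ref{theo:BFN}, a matrix with singular values $(\Lambda,\Lambda,\Lambda^{-2})$ and large $\Lambda$ has energy close to $1+2\delta^2\Lambda^2$. We show that a simple shear of large amount $\Lambda$ is a fine mixture of two matrices of essentially this kind. The cost per unit slip is therefore at most
\[
\min_{\Lambda>0}\frac{1+2\delta^2\Lambda^2}{\Lambda}=\delta\tau
\]
to leading order. The twinning argument is familiar from isotropic elasticity and nematic elastomers \cite{Sil,DD}. The balance between a fixed cost and a small stiffness goes back to Kohn and Strang \cite{KS}.

The closest earlier result is that of Babadjian, Iurlano and Rindler \cite{BIR}. They derived Hencky and Tresca plasticity from a geometrically linear model of brittle damage, in which a weak phase is postulated. Here the weak states are created by the microrotations, and the problem is geometrically nonlinear.

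The main task is to prove that no other microstructure is cheaper. For a stress $\sigma$ in \eqref{eq:tresca}, one would like to bound $W_\delta(A)$ from below by the work $\delta\sca\sigma{A-\id}$. There are two obstacles.

First, this work can be positive on rotations, which cost no energy. Finite rotations on a volume fraction of order $\delta$ contribute at leading order, so a rigidity estimate with an unspecified constant would not give the yield stress. We use instead the quasiconvexity of the Burkholder--\v Sver\'ak function, established in the recent solution of Iwaniec's conjecture \cite{A+}.

Second, on the weak states the work can be twice the energy. These states occupy a small volume, however, and gradients that concentrate on small sets behave like matrices of rank one. This is the idea of Bouchitt\'e's vanishing mass conjecture \cite{Bou}, an $L^1$ version of which was proved by Gennaioli and Rindler \cite{GR}. We need a form that is compatible with a nonconvex bound on the rest of the body. We obtain it by collapsing the small set with the gradient of a convex function. Lemma~\ref{lem:collapse} belongs to the same circle of ideas as G\'asp\'ar's solution of Laczkovich's problem by proximal maps \cite{Gas}. We prove the localized statement that we need directly.

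Apart from standard facts, the proofs use only Theorem~\ref{theo:BFN} and the main theorem of \cite{A+}.

\subsection{Interpretation in mechanics}

The energy \eqref{eq:I} contains no plastic variable and no yield condition. Theorem~\ref{theo:main} shows that both emerge from energy minimization, with Tresca's condition in the form
\[
\tfrac12(\sigma_1-\sigma_3)\le\sqrt{8\mu\mu_c}\,.
\]
This makes the link between relaxed polar factors and plasticity precise in the static setting. It also gives a small couple modulus a macroscopic meaning: a shear yield stress $\tau_y$ corresponds to $\mu_c=\tau_y^2/(8\mu)$. In particular, $\mu_c=0$ means zero yield stress, although the formal linearization of that model has shear modulus $\mu$.

A plastic shear $\gamma$ is carried by bands of volume fraction about $\gamma\sqrt{2\mu_c/\mu}$. Inside them the microrotation differs from the polar factor by almost a right angle. The stretches in the bands are very large. The theorems describe the model \eqref{eq:I}, and do not assert that a real material follows this energy at such stretches.

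\medskip
\emph{Section~\ref{sec:upper} constructs the microstructures and proves Theorem~\ref{theo:fluid}. Section~\ref{sec:collapse} treats concentrating gradients. Section~\ref{sec:lower} builds the lower bounds and proves Theorem~\ref{theo:finite}. Theorem~\ref{theo:main} is proved in Section~\ref{sec:gamma}, and Section~\ref{sec:end} lists what remains open.}

\section{Upper bounds by twinning and slip}\label{sec:upper}

Let $\rho=1/(1-\delta^2)$. Expanding the squares gives the parameter reduction of \cite{FN1},
\[
W_{1,\delta^2}(R\,;F)=(1-\delta^2)\,\|\sym(R^TF)-\rho\id\|^2+\delta^2\|F\|^2+n(1-\rho).
\]
Theorem~\ref{theo:BFN}, applied to $F/\rho$, therefore yields
\begin{equation}\label{eq:W}
W_\delta(F)=\sum_{i=1}^n(\nu_i-1)^2-\frac{1-\delta^2}2\sum_{2j\le n}(\nu_{2j-1}+\nu_{2j}-2\rho)_+^2+h(\det F).
\end{equation}
For $n=3$ put $s=\nu_1+\nu_2$. The difference $W_\delta-W_0$ equals $\frac12(s-2)_+^2$ for $s\le2\rho$, and $\frac{\delta^2}2(s^2-4\rho)$ for $s\ge2\rho$. We obtain
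\begin{gather}
W_0(F)=\tfrac12(\nu_1-\nu_2)^2+\tfrac12(2-s)_+^2+(\nu_3-1)^2+h(\det F),\label{eq:W0}\\
\tfrac{\delta^2}2(s^2-4\rho^2)_+\le W_\delta(F)-W_0(F)\le\tfrac{\delta^2}2(s^2-4)_+ .\label{eq:Wd}
\end{gather}

Let $W_\delta^\rc$ be the largest function below $W_\delta$ on $\GL^+(n)$ that is convex on rank-one segments. It depends only on the singular values, and it is the infimum of the energies of finite laminates. The determinant is affine on rank-one segments, and $W_\delta$ is continuous on the open set $\GL^+(n)$. The standard piecewise affine realization of laminates \cite{Dac} thus stays in $\GL^+(n)$ and gives
\begin{equation}\label{eq:qcrc}
0\le W_\delta^\qc\le W_\delta^\rc .
\end{equation}

\begin{lem}[Twinning]\label{lem:twin}
Let $x\ge y>0$, and define the unit vectors
\[
a=\frac{(\sqrt x,-\sqrt y)}{\sqrt{x+y}},\qquad b=\frac{(\sqrt x,\sqrt y)}{\sqrt{x+y}} .
\]
Then $Z_t=\diag(x,y)+t\,a\otimes b$ has determinant $xy$, and its singular values differ by $|x-y+t|$. Consequently, $W^\rc_\delta$ does not decrease when two singular values $x\ge y$ are replaced by $rx$ and $y/r$ with $r\ge1$.
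\end{lem}

\begin{proof}
Since $\sca a{\diag(y,x)b}=0$, we have $\det Z_t=xy$. The squared difference of the singular values is
\[
\|Z_t\|^2-2xy=(x-y)^2+2t(x-y)+t^2 .
\]
So there are $t_-\le0\le t_+$ for which both $Z_{t_\pm}$ have the singular values $rx$ and $y/r$. The matrix $Z_0$ lies on the rank-one segment between them. Keeping the other diagonal entries fixed gives the last claim.
\end{proof}

We call this operation \emph{spreading} the pair $(x,y)$.

\begin{proof}[Proof of Theorem~\ref{theo:fluid}]
Spread the pairs $(\nu_1,\nu_i)$, $i\ge3$, until $\nu_1\ge1\ge\nu_i$. Then spread $(\nu_2,\nu_3)$ until $\nu_2=\nu_1$. By \eqref{eq:W}, the first two singular values now contribute nothing to $W_0$, and each of the others contributes at most $1$. Hence
\[
0\le W_0^\rc(F)\le n-2+h(\det F)\qquad\text{on }\GL^+(n).
\]
Adding multiples of one column of $F$ to another traces out a full rank-one line of constant determinant. On this line $W_0^\rc$ is convex and bounded, hence constant. These column operations generate $\SL(n)$, so $W_0^\rc(F)=w(\det F)$ for some function $w$.

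The function $w$ is convex, as one sees on the matrices $\diag(d,1,\dots,1)$. It also satisfies $w(\det A)\le W_0(A)$. Thus $w\le\phi$. Conversely, the determinant is a null Lagrangian, so Jensen's inequality gives $W_0^\qc(F)\ge\phi(\det F)$. With \eqref{eq:qcrc} this proves the formula. Finally $\phi\ge h$, and for $d\ge1$ the matrix $\diag(\sqrt d,\sqrt d,1,\dots,1)$ has energy $h(d)$.
\end{proof}

\begin{rem}[The plane is different]
For $n=2$ we have $W_0(F)\ge\frac12(\nu_1-\nu_2)^2=\frac12\|F\|^2-\det F$. The right side is a convex quadratic form, and equality holds on $\SL(2)$ if $h(1)=0$. Planar isochoric strains therefore do not relax at all. The effects studied here need the third dimension.
\end{rem}

From now on Assumption~\ref{ass} is in force.

\begin{lem}[Slip]\label{lem:slip}
Let $F$ range over a bounded subset of $\GL^+(3)$. Let $a,b$ be unit vectors such that $\det(F+t\,a\otimes b)$ does not depend on $t$. Then, for small $\delta>0$ and $0\le t\le T:=1/(\sqrt2\,\delta)$,
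\[
W_\delta^\rc(F+t\,a\otimes b)\le W_\delta^\rc(F)+\delta t\,\big(\tau+\sqrt2\,h(\det F)+O(\delta)\big).
\]
\end{lem}

\begin{proof}
The largest singular value of $F+T\,a\otimes b$ is $\Lambda=T+O(1)$. Spreading the other two gives $(\Lambda,\Lambda,\Lambda^{-2}\det F)$. By \eqref{eq:W0} and \eqref{eq:Wd},
\[
W_\delta^\rc(F+T\,a\otimes b)\le1+2\delta^2\Lambda^2+h(\det F)=2+h(\det F)+O(\delta).
\]
The claim follows from convexity on $[0,T]$ and $W^\rc_\delta(F)\ge0$.
\end{proof}

\begin{cor}\label{cor:upper}
For $F\in\SL(3)$ we have $W_\delta^\rc(F)\le\delta\tau\,\cD(F)+O(\delta^2)$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:twin}, a slip of size $r-1/r$ leads from $\id$ to the singular values $(r,1,1/r)$. If $\nu_2\le1$, spreading $(\nu_2,\nu_3)$ turns $F$ into such a matrix with $r=\nu_1$. If $\nu_2\ge1$, take $r=\nu_2$ first. A second slip, of size $(\nu_1-\nu_3)-(1-1/\nu_2)\ge0$, turns the pair $(1,1/\nu_2)$ into $(\nu_1,\nu_3)$. In both cases the total slip is $\cD(F)$, and Lemma~\ref{lem:slip} applies.
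\end{proof}

For small strains we need the function
\begin{equation}\label{eq:q}
q(e):=\|e\|^2-\tfrac12(e_1+e_2)_+^2+\tfrac\lambda2(\tr e)^2
=\min_{t\ge0}\big|(e_1,e_2,e_3)-(t,t,0)\big|^2+\tfrac\lambda2(\tr e)^2 .
\end{equation}
By \eqref{eq:W} and \eqref{eq:Wd},
\begin{equation}\label{eq:expand}
W_0(F)=q(E)+o(\|E\|^2),\qquad \delta^{-2}W_\delta(\id+\delta X)\to q(\sym X)\quad\text{locally uniformly in }X.
\end{equation}
The function $f$ is convex and isotropic. Its definition gives, for $t\ge1$ and $\tr p=0$,
\begin{equation}\label{eq:fprop}
0\le f\le q,\qquad f(te)\le t^2f(e),\qquad f(e+p)\le f(e)+\tau\|p\|_* .
\end{equation}

\begin{lem}\label{lem:upper}
For every $X\in\R^{3\times3}$ we have $\limsup_{\delta\to0}\delta^{-2}W_\delta^\rc(\id+\delta X)\le f(\sym X)$.
\end{lem}

\begin{proof}
On each ball and for small $\delta$, the functions $X\mapsto\delta^{-2}W_\delta^\rc(\id+\delta X)$ are rank-one convex and uniformly bounded. They are therefore locally uniformly Lipschitz. Let $g$ be a locally uniform limit of a subsequence. It suffices to show $g(X)\le f(\sym X)$.

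The function $g$ is rank-one convex, and $g(X)\le q(\sym X)$. Since $W_\delta^\rc$ depends only on the singular values, $g(X)$ depends only on the eigenvalues of $\sym X$. For orthogonal unit vectors $a,b$, choose unit vectors $a_\delta\to a$ orthogonal to $(\id+\delta X)^{-T}b$. Lemma~\ref{lem:slip}, with $t=\delta\gamma$ and $\gamma\ge0$, gives
\[
g(X+\gamma\,a\otimes b)\le g(X)+\tau\gamma .
\]
Now $\frac12\diag(1,-1,0)=\sym(a\otimes b)$ for such a pair. Identify diagonal matrices with vectors. We draw two conclusions for diagonal arguments.
\begin{enumerate}
\item[(a)] If $\tr p=0$, then $g(e+p)\le g(e)+\tau\|p\|_*$. Indeed, $p$ is a sum of two multiples of permutations of $(1,-1,0)$ whose norms $\|\cdot\|_*$ add up to $\|p\|_*$.
\item[(b)] The function $g$ is symmetric and convex in the direction $(1,-1,0)$. Hence it is nondecreasing with respect to majorization.
\end{enumerate}
Let $e$ be diagonal, and let $k,p$ be optimal in \eqref{eq:f}. Passing to diagonal parts preserves the constraints and increases neither norm, so we may take $k$ and $p$ diagonal. Put $t=\frac12\tr k$. The entries of $t\id-k$ are nonnegative and sum to $t$. Thus $t\ge0$, and $k$ is a convex combination of permutations of $(t,t,0)$.

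Let $r$ be the decreasing rearrangement of $e-k-p$. Then $e-p$ is majorized by $e':=r+(t,t,0)$. By (a), (b) and \eqref{eq:q},
\[
g(e)\le q(e')+\tau\|p\|_*\le|r|^2+\tfrac\lambda2(\tr e)^2+\tau\|p\|_*=f(e).\qedhere
\]
\end{proof}

\section{Collapsing the set of large strains}\label{sec:collapse}

In this section we lower the growth of a quasiconvex function from $\|A\|_*$ to almost $\|A\|_\op$, while keeping Jensen's inequality at matrices of bounded size. The tool is a map that flattens a given set, stretches little, and moves only a set of comparable volume.

\begin{lem}[Collapsing lemma]\label{lem:collapse}
Let $B\subset\R^n$ be bounded and open, and let $0<\eta<1$. There are a bounded open set $V$ with $|V|\le\eta^{-n}|\overline B|$ and a Lipschitz map $\psi$, the gradient of a convex function, such that
\[
\psi={\rm id}\ \text{ outside }V,\qquad 0\le\nabla\psi\le\frac{\id}{1-\eta}\ \text{ a.e.},\qquad \det\nabla\psi=0\ \text{ a.e.\ in }B .
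\]
\end{lem}

\begin{proof}
Let $\cS$ be the set of convex functions $w:\R^n\to\R$ with
\[
w(x)\le\tfrac\eta2|x|^2\ \text{ for all }x,\qquad (1-\eta)x+\nabla w(x)\notin B\ \text{ for a.e.\ }x .
\]
Choose $r$ with $B\subset\{|x|<\eta r\}$. The function equal to $\eta r|x|-\frac\eta2r^2$ for $|x|\le r$, and to $\frac\eta2|x|^2$ elsewhere, belongs to $\cS$.

The set $\cS$ is closed under finite maxima. Its pointwise supremum $w$ is therefore the limit of an increasing sequence in $\cS$. The gradients of this sequence converge almost everywhere, and $B$ is open, so $w\in\cS$. The set
\[
V:=\{x:w(x)<\tfrac\eta2|x|^2\}
\]
is open and contained in $\{|x|<r\}$. For $x\notin V$ we have $\partial w(x)=\{\eta x\}$.

Let $\Phi=\frac{1-\eta}2|x|^2+w$, and let $\psi=\nabla\Phi^*$ be the gradient of its Legendre transform. Thus $x=\psi(y)$ if and only if $y\in\partial\Phi(x)$. It follows that $\psi={\rm id}$ outside $V$. Uniform convexity of $\Phi$ gives $0\le\nabla\psi\le(1-\eta)^{-1}\id$. At every point of $\psi(B)$, either $\Phi$ is not differentiable or $\nabla\Phi\in B$. Hence $\psi(B)$ is a null set, and the area formula gives $\det\nabla\psi=0$ a.e.\ in $B$.

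It remains to estimate $|V|$. For almost every $\xi\in\eta V$, the function $w^*$ is differentiable at $\xi$, so $w-\sca\xi\cdot$ has a unique minimizer $x$. We have $x\in V$, since otherwise $\xi=\eta x\notin\eta V$. We claim that
\[
y:=(1-\eta)x+\xi\in\overline B .
\]
Suppose not, and consider
\[
\widetilde w(z):=\max\{w(z),\ w(x)+\sca\xi{z-x}+\eps\}.
\]
By uniqueness of $x$, the set $\{\widetilde w>w\}$ shrinks to $x$ as $\eps\to0$. For small $\eps>0$, every $z$ in this set satisfies $\widetilde w(z)<\frac\eta2|z|^2$ and $(1-\eta)z+\xi\notin B$. Then $\widetilde w\in\cS$, which contradicts the maximality of $w$. This proves the claim.

Since $y\in\partial\Phi(x)$, we have $\xi=P(y)$, where $P:={\rm id}-(1-\eta)\psi$. The map $P$ is $1$-Lipschitz, because $0\le\nabla P\le\id$. Therefore $\eta^n|V|\le|P(\overline B)|\le|\overline B|$.
\end{proof}

\begin{prop}[Reduction of growth]\label{prop:trunc}
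Let $G:\R^{3\times3}\to\R$ be Lipschitz and quasiconvex, with $G(A)\le\|A\|_*$. Let $K,\eps>0$. There are a Lipschitz function $\widehat G$ and a constant $M$ such that
\begin{enumerate}
\item[(a)] $\widehat G(A)=G(A)$ if $\|A\|_\op\le K$;
\item[(b)] $\widehat G(A)\le(1+\eps)\|A\|_\op+M$ for all $A$;
\item[(c)] $\int_{\R^3}\big(\widehat G(F+\nabla v)-G(F)\big)\,dx\ge0$ for all test maps $v$, if $\|F\|_\op\le K$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\eta$ with $(1-\eta)^{-2}=1+\eps$. In this proof, constants $C$ depend only on $G$, $K$ and $\eps$. Given $F$ and $v$ as in (c), put
\[
\varphi(x)=Fx+v(x),\qquad A=\nabla\varphi,\qquad \cB=\{x:\|A(x)\|_\op>K+1\}.
\]
Let $B$ be a finite union of open cubes, and take $V$ and $\psi$ from Lemma~\ref{lem:collapse}. Then $|V|\le\eta^{-3}|B|$. Also $B\subset V$ up to a null set, since $\nabla\psi=\id$ a.e.\ outside $V$.

For $0<t<1$, the map $\psi_t=(1-t)\psi+t\,{\rm id}$ is a bi-Lipschitz homeomorphism of $\R^3$ that fixes the complement of $V$ pointwise. Apply the quasiconvexity of $G$ to $\varphi\circ\psi_t^{-1}$. On $V$, use $G\le\|\cdot\|_*$ and change variables. Since $\nabla\psi_t$ is symmetric, this gives
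\[
0\le\int_{\R^3\setminus V}\big(G(A)-G(F)\big)\,dx+\int_V\|A\,\Cof\nabla\psi_t\|_*\,dx+C|V| .
\]
Let $t\to0$. We have $\|\Cof\nabla\psi\|_\op\le1+\eps$, and $\Cof\nabla\psi$ has rank at most one on $B$. Hence
\[
\|A\,\Cof\nabla\psi\|_*\le\begin{cases}(1+\eps)\|A\|_\op&\text{on }B,\\ 3(1+\eps)\|A\|_\op&\text{on }V\setminus B.\end{cases}
\]
On $V\setminus\cB$, both $\|A\|_\op$ and $|G(A)|$ are at most $C$. Now choose the sets $B$ so that $|B\,\triangle\,\cB|\to0$. Since $A$ is bounded, the contribution of $\cB\setminus B$ vanishes in the limit. We obtain
\begin{equation}\label{eq:vm}
0\le\int_{\R^3\setminus\cB}\big(G(A)-G(F)\big)\,dx+\int_\cB\big((1+\eps)\|A\|_\op+C_0\big)\,dx,
\end{equation}
with $C_0\ge0$ depending only on $G$, $K$ and $\eps$.

Let $M=C_0+\max\{|G(A)|:\|A\|_\op\le K+1\}$. Take a Lipschitz function $0\le\chi\le1$ that equals $1$ for $\|A\|_\op\le K$ and $0$ for $\|A\|_\op\ge K+1$. Define
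\[
\widehat G(A):=\chi(A)\,G(A)+(1-\chi(A))\big((1+\eps)\|A\|_\op+M\big).
\]
Properties (a) and (b) are clear. Since $\widehat G\ge G$ for $\|A\|_\op\le K+1$, property (c) follows from \eqref{eq:vm}.
\end{proof}

\section{Lower bounds for the reduced energy}\label{sec:lower}

\begin{theo}[{\cite[Theorem 1]{A+}}]\label{theo:L}
The function $L:\R^{2\times2}\to\R$,
\[
L(Z)=\begin{cases}\det Z,&\|Z\|_\op\le1,\\ \sqrt{\|Z\|^2+2\det Z}-1,&\|Z\|_\op>1,\end{cases}
\]
is quasiconvex.
\end{theo}

The theorem is stated in \cite{A+} for smooth periodic perturbations. It extends to our test maps because $L$ is Lipschitz. Note also that $L(Z)\le\|Z\|_*$.

Up to pressure and permutations, Tresca's hexagon has two vertices, proportional to $(1,-1,-1)$ and $(1,1,-1)$. We attach a function to each. Let $A'$ be the lower right $2\times2$ block of $A\in\R^{3\times3}$, and let $J=\diag(1,-1)$. For $t>1$ define
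\[
G_t(A):=A_{11}-1+\frac1t+t\,L\Big(\frac{JA'}t\Big),\qquad H(A):=A_{11}+A_{22}-A_{33}-1 .
\]
Then
\begin{equation}\label{eq:Gt}
G_t(A)=A_{11}-1+\frac{1-\det A'}t\qquad\text{if }\|A'\|_\op\le t .
\end{equation}

\begin{lem}\label{lem:GH}
The functions $G_t$ and $H$ are Lipschitz and quasiconvex, vanish at $\id$, and are at most $\|A\|_*$. For $A$ in a neighborhood of $\SO(3)$,
\[
G_t(A)\le\nu_1-1+\frac{1-\nu_2\nu_3}t,\qquad H(A)\le\nu_1+\nu_2-\nu_3-1 .
\]
\end{lem}

\begin{proof}
The function $H$ is affine. For $G_t$, apply Theorem~\ref{theo:L} on each plane $x_1={\rm const}$ and integrate in $x_1$. The growth bounds follow from $|A_{11}|+\|A'\|_*\le\|A\|_*$.

Near $\SO(3)$, formula \eqref{eq:Gt} reads $G_t(A)=(A-t^{-1}\Cof A)_{11}-1+1/t$. The singular values of $A-t^{-1}\Cof A$ are the numbers $\nu_i-\det A/(t\nu_i)$, which are positive there because $t>1$. The largest is $\nu_1-\nu_2\nu_3/t$. This gives the first inequality.

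For the second, write $H(A)+1=\sum_iQ_{ii}\nu_i$ with an orthogonal matrix $Q$ of determinant $-1$. Since $\tr Q\le1$,
\[
\sum_iQ_{ii}\nu_i=\nu_3\tr Q+\sum_iQ_{ii}(\nu_i-\nu_3)\le\nu_1+\nu_2-\nu_3 .\qedhere
\]
\end{proof}

Convexity of $h$ and Assumption~\ref{ass} imply
\begin{equation}\label{eq:h}
h(d)\ge c\min\{(d-1)^2,|d-1|\}\qquad\text{for some }c>0 .
\end{equation}

\begin{lem}[Bounded and large strains]\label{lem:regimes}
Let $A\in\GL^+(3)$.
\begin{enumerate}
\item[(a)] For every $K$ there is $c_K>0$ such that $W_\delta(A)\ge W_0(A)\ge c_K\|E\|^2$ whenever $\nu_1\le K$.
\item[(b)] Let $0<\theta<1$ and $M\ge0$. There are $K$ and $\delta_0>0$ such that
\[
W_\delta(A)\ge\delta\,\big(\theta\tau\nu_1+M+M|\det A-1|\big)\qquad\text{whenever }\nu_1>K,\ \delta<\delta_0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:W0} and \eqref{eq:h}, on this set $W_0$ dominates a positive multiple of
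\[
(\nu_1-\nu_2)^2+(\nu_3-1)^2+(\nu_1\nu_2\nu_3-1)^2 .
\]
On $[0,K]^3$ this polynomial can vanish only at $(1,1,1)$, and its Hessian at that point is positive definite.

(b) If $K$ is large and $\nu_1>K$, then
\[
\tfrac14(\nu_1-\nu_2)^2+(\nu_3-1)^2+\tfrac12h(\det A)\ge\theta .
\]
Indeed, if the left side is less than $1$, then $\nu_2>K-2$ and $\det A$ is bounded, so $\nu_3=O(K^{-2})$. Thus \eqref{eq:W0} and \eqref{eq:Wd} give
\[
W_\delta(A)\ge(\theta-\theta^2)+\big(\theta^2+\tfrac{\delta^2}2s^2\big)+\tfrac14(\nu_1-\nu_2)^2+\tfrac12h(\det A)-2\rho^2\delta^2 .
\]
By Young's inequality and \eqref{eq:h}, for small $\delta$,
\begin{gather*}
\theta^2+\tfrac{\delta^2}2s^2\ge\delta\theta\tau\,\frac{\nu_1+\nu_2}2,\qquad
\tfrac14(\nu_1-\nu_2)^2\ge\delta\theta\tau\,\frac{\nu_1-\nu_2}2-2\delta^2,\\
\tfrac12h(\det A)\ge\delta M|\det A-1|-C\delta^2 .
\end{gather*}
Finally, $\theta-\theta^2\ge\delta M+O(\delta^2)$ for small $\delta$.
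\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:finite}]
The upper bound follows from Corollary~\ref{cor:upper} and \eqref{eq:qcrc}. For the lower bound we may assume $F=\diag(\nu_1,\nu_2,\nu_3)$, after rotating the domain and the target. Let $G$ be $G_t$ or $H$. Fix $0<\theta<1$, and apply Proposition~\ref{prop:trunc} with $K=\|F\|_\op+1$ and with $\eps$ so small that $\theta(1+\eps)<1$.

The function $\widehat G$ is Lipschitz and nonpositive on $\SO(3)$, so $\widehat G(A)\le C\|E(A)\|$ on $\GL^+(3)$. We combine this with Lemma~\ref{lem:regimes}(a) for bounded $A$. For large $A$ we combine Proposition~\ref{prop:trunc}(b) with Lemma~\ref{lem:regimes}(b). For small $\delta$ the result is
\[
W_\delta(A)\ge\delta\theta\tau\,\widehat G(A)-C\delta^2\qquad\text{for all }A .
\]
By Proposition~\ref{prop:trunc}(c), $W_\delta^\qc(F)\ge\delta\theta\tau\,G(F)-C\delta^2$. If $\nu_2\ge1$, then $H(F)=\cD(F)$. If $\nu_2\le1$, then $G_t(F)\to\cD(F)$ as $t\to1$, by \eqref{eq:Gt}. Let $\delta\to0$, and then $\theta,t\to1$.
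\end{proof}

At strains of order $\delta$ we also have to keep track of the elastic energy.

\begin{prop}[Lower bound for an admissible stress]\label{prop:cal}
Let $\sigma\in\Sym(3)$ and $c\ge0$ satisfy
\[
\sigma_1-\sigma_3<2\tau,\qquad \sca\sigma e-c\le q(e)\quad\text{for all }e\in\Sym(3).
\]
There are $\kappa\in\R$ and a Lipschitz function $N:\R^{3\times3}\to\R$, equal to a quadratic form near $0$, with the following properties. First, $\int_{\R^3}N(\nabla v)\,dx\ge0$ for all test maps $v$. Second, as $\delta\to0$ and uniformly in $X\in\R^{3\times3}$,
\begin{equation}\label{eq:cal}
W_\delta(\id+X)\ge\delta\Big[\sca{\sigma-\kappa\id}X+N(X)+\kappa\big(\det(\id+X)-1\big)\Big]-\delta^2\big(c+o(1)\big).
\end{equation}
\end{prop}

\begin{proof}
By isotropy we may assume $\sigma=\diag(\sigma_1,\sigma_2,\sigma_3)$. Write
\[
\sigma=\alpha\diag(1,-\tfrac1t,-\tfrac1t)+\beta\diag(1,1,-1)+\kappa\id,\qquad
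\alpha=\frac{\sigma_1-\sigma_2}{1+1/t},\quad\beta=\frac{\sigma_2-\sigma_3}2 .
\]
Choose $t>1$ and $\eps>0$ such that $(1+\eps)(\alpha+\beta)<\tau$. Apply Proposition~\ref{prop:trunc} to $G_t$ and $H$ with $K=2$, and set
\[
G:=\alpha\widehat G_t+\beta\widehat H,\qquad N(X):=G(\id+X)-\sca{\sigma-\kappa\id}X .
\]
Near $0$ we have $N(X)=-\frac\alpha t\det X'$, by \eqref{eq:Gt}. The integral inequality follows from Proposition~\ref{prop:trunc}(c) at $F=\id$.

With $A=\id+X$, the bracket in \eqref{eq:cal} equals $G(A)+\kappa(\det A-1)$. We may assume $\det A>0$. For a suitable $K$, Lemma~\ref{lem:regimes}(b) proves \eqref{eq:cal} on $\{\nu_1>K\}$. On $\{\nu_1\le K\}$ we have
\[
G(A)+\kappa(\det A-1)\le\sca\sigma E+C\|E\|^2 .
\]
This follows from Lemma~\ref{lem:GH} for small $\|E\|$, and from boundedness otherwise. If $\|E\|\ge C'\delta$ with $C'$ large, then \eqref{eq:cal} follows from Lemma~\ref{lem:regimes}(a). If $\|E\|\le C'\delta$, then \eqref{eq:expand} gives
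\[
W_\delta(A)\ge\delta^2q(E/\delta)-o(\delta^2)\ge\delta\sca\sigma E-\delta^2c-o(\delta^2).
\]
Since $\delta\|E\|^2=O(\delta^3)$ in this case, \eqref{eq:cal} follows again.
\end{proof}

\section{Convergence of the boundary value problem}\label{sec:gamma}

Let $u_\delta\in\cA$ be a sequence with $\delta\to0$ and $\cE_\delta(u_\delta)$ bounded. Put $X_\delta=\delta\nabla u_\delta$ and $\omega(X)=\min\{\|X\|,\|X\|^2\}$. All $u_\delta$ are supported in a fixed ball. Outside $\Omega$, the density $\delta^{-2}W_\delta(\id+X_\delta)$ is uniformly bounded, by \eqref{eq:expand}. Hence
\begin{equation}\label{eq:bound}
\int_{\R^3}W_\delta(\id+X_\delta)\,dx\le C\delta^2 .
\end{equation}

\begin{lem}[Compactness]\label{lem:compact}
We have $\int_{\R^3}\big(\|\sym X_\delta\|+\omega(X_\delta)\big)\,dx\le C\delta$. A subsequence of $u_\delta$ converges in $L^1$.
\end{lem}

\begin{proof}
Let $A=\id+X_\delta$, and let $R$ be its polar factor, so that $\|A-R\|=\|E\|$. Lemma~\ref{lem:regimes} gives $\delta\|E\|\le C(W_\delta(A)+\delta^2)$. Hence $\int\|A-R\|\,dx\le C\delta$.

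Let $\Gamma$ be the sum of $G_2$ and its two images under cyclic permutations of the coordinates. It is Lipschitz and quasiconvex. Since $\Cof R=R$, formula \eqref{eq:Gt} gives
\[
\Gamma(R)=\tfrac12(\tr R-3)=-\tfrac14\|R-\id\|^2 .
\]
Therefore
\[
0\le\int\Gamma(A)\,dx\le C\int\|A-R\|\,dx-\frac14\int\|R-\id\|^2\,dx,
\]
and $\int\|R-\id\|^2\,dx\le C\delta$. Because $\sym(R-\id)=-\frac12(R-\id)^T(R-\id)$, we have
\[
\|\sym X_\delta\|+\omega(X_\delta)\le C\big(\|A-R\|+\|R-\id\|^2\big).
\]
This proves the estimate. In particular, the $u_\delta$ have a common compact support and $\sym\nabla u_\delta$ is bounded in $L^1$. Such a sequence is bounded in $BD$ and precompact in $L^1$ \cite{Temam}.
\end{proof}

\begin{lem}[The nonlinear terms]\label{lem:nonlinear}
Suppose in addition that $u_\delta\to u$ in $L^1$. Let $N$ be as in Proposition~\ref{prop:cal}, and let $0\le\zeta\in C_c^\infty(\R^3)$. Then
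\[
\liminf_{\delta\to0}\frac1\delta\int\zeta\,N(X_\delta)\,dx\ge0,\qquad
\lim_{\delta\to0}\int\zeta\,\frac{\det(\id+X_\delta)-1}\delta\,dx=-\int\sca{\nabla\zeta}u\,dx .
\]
\end{lem}

\begin{proof}
Since $N$ is Lipschitz and quadratic near $0$,
\[
|N(X+Y)-N(X)|\le C\min\{1,\|X\|+\|Y\|\}\,\|Y\| .
\]
It follows that $|N|\le C\omega$. Treating $\chi\le\frac12$ and $\chi\ge\frac12$ separately, we also get
\[
|N(\chi X)-\chi N(X)|\le C\chi(1-\chi)\,\omega(X)\qquad\text{for }0\le\chi\le1 .
\]
By Lemma~\ref{lem:compact}, every subsequence has a further subsequence along which $\delta^{-1}N(X_\delta)\,dx$ and $\delta^{-1}\omega(X_\delta)\,dx$ converge weakly$^*$ to finite measures $m$ and $m'$. We show that $m\ge0$.

Let $0\le\chi\le1$ be a smooth function with compact support. The test map $\delta\chi u_\delta$ gives
\[
0\le\frac1\delta\int N(\chi X_\delta)\,dx+C_\chi\int\min\{1,\|X_\delta\|+\delta|u_\delta|\}\,|u_\delta|\,dx .
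\]
The last integral tends to zero, because $X_\delta$ and $\delta u_\delta$ tend to zero in measure and $u_\delta$ is equi-integrable. Hence
\[
\int\chi\,dm\ge-C\int\chi(1-\chi)\,dm',
\]
with $C$ independent of $\chi$. Letting $\chi$ converge pointwise to the indicator function of a compact set shows $m\ge0$. This proves the first claim.

Put $d_\delta=\delta^{-1}(\det(\id+X_\delta)-1)$. By \eqref{eq:h} and \eqref{eq:bound},
\[
\int\min\{d_\delta^2,\ |d_\delta|/\delta\}\,dx\le C,
\]
so the sequence $d_\delta$ is equi-integrable. The Lipschitz map $\varphi_\delta={\rm id}+\delta u_\delta$ is the identity outside a ball and thus has degree one. Therefore $\int\zeta(\varphi_\delta)\det\nabla\varphi_\delta\,dx=\int\zeta\,dx$, and
\[
\int\zeta(\varphi_\delta)\,d_\delta\,dx=\int\frac{\zeta-\zeta(\varphi_\delta)}\delta\,dx\;\longrightarrow\;-\int\sca{\nabla\zeta}u\,dx .
\]
The functions $\zeta(\varphi_\delta)-\zeta$ are uniformly bounded and tend to zero in measure. The second claim follows.
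\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Part (i) is contained in Lemma~\ref{lem:compact}.

\emph{Lower bound.} Let $u_\delta\to u$ in $L^1$. We may assume that $\cE_\delta(u_\delta)$ converges to a finite limit $\ell$, and that $\delta^{-2}W_\delta(\id+X_\delta)\,dx$ converges weakly$^*$ on $\R^3$ to a measure $\mathfrak m$. The densities are bounded outside $\Omega$ and $|\partial\Omega|=0$, so $\mathfrak m(\overline\Omega)=\ell$.

Let $0\le\zeta\in C_c^\infty(\R^3)$ with $\int\zeta\,dx=1$, and put $\bar e=-\sym\int u\otimes\nabla\zeta\,dx$. Let $\sca\sigma\cdot-c$ be an affine function that supports $f$ at $\bar e$. By \eqref{eq:fprop}, it lies below $q$, we have $c\ge0$, and $\sca\sigma p\le\tau\|p\|_*$ for all trace-free $p$. The last condition means $\sigma_1-\sigma_3\le2\tau$.

For $0<\theta<1$, Proposition~\ref{prop:cal} therefore applies to $\theta\sigma$ and $\theta c$. Multiply \eqref{eq:cal} by $\delta^{-2}\zeta$, integrate, and use Lemma~\ref{lem:nonlinear}. The two terms containing $\kappa$ cancel in the limit, and we obtain
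\[
\int\zeta\,d\mathfrak m\ge\theta\big(\sca\sigma{\bar e}-c\big)=\theta f(\bar e).
\]
Let $\theta\to1$, and apply the result to the translates of an even mollifier $\zeta$. This gives
\begin{equation}\label{eq:local}
f\big(\sym\nabla(\zeta*u)\big)\le\zeta*\mathfrak m\qquad\text{on }\R^3 .
\end{equation}

It remains to restore the boundary values. Place the center of the ball with respect to which $\Omega$ is star-shaped at the origin. Then $\overline\Omega\subset r\Omega$ for $r>1$. Since $u-u_0$ vanishes outside $\Omega$, we can choose mollifiers $\zeta_r$, with radii tending to zero as $r\to1$, such that $w_r=\zeta_r*(u-u_0)$ is supported in $r\Omega$. The maps
\[
v_r(x):=u_0(x)+r^{-1}w_r(rx)
\]
belong to $\cA$ and converge to $u$ in $L^1$. Moreover, $\nabla v_r(x)-\nabla(\zeta_r*u)(rx)\to0$ uniformly, because $u_0\in C_c^1$. Convexity and \eqref{eq:fprop} give
\[
f(e+e')\le\frac{f(e)}\theta+\frac{C\|e'\|^2}{1-\theta}\qquad\text{for }0<\theta<1 .
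\]
Together with \eqref{eq:local}, this yields
\[
\overline\cE(u)\le\liminf_{r\to1}\cE(v_r)\le\frac1\theta\limsup_{r\to1}\int_{r\Omega}\zeta_r*\mathfrak m\,dx\le\frac{\mathfrak m(\overline\Omega)}\theta=\frac\ell\theta .
\]
Let $\theta\to1$.

\emph{Upper bound.} The $\Gamma$-upper limit is lower semicontinuous, so it suffices to bound it by $\cE(u)$ for $u\in\cA$. By the standard piecewise affine approximation \cite{Dac}, there are $u_j\in\cA$ with uniformly bounded gradients and with the following properties. They converge to $u$ in $W^{1,2}$, and each $u_j$ is affine on finitely many disjoint open simplices that cover $\Omega$ up to a set of measure $1/j$.

Fix $j$. In a simplex on which $\nabla u_j=X$, add to $u_j$ small rescaled copies of $\delta^{-1}v$, where $v$ attains $W_\delta^\qc(\id+\delta X)$ up to an error $o(\delta^2)$. We can arrange that, as $\delta\to0$, the copies fill the simplex up to vanishing measure and tend to zero uniformly. On the remaining set the rescaled energy density is bounded, by \eqref{eq:expand}. By \eqref{eq:qcrc} and Lemma~\ref{lem:upper}, the $\Gamma$-upper limit at $u_j$ is at most $\cE(u_j)+C/j$. Let $j\to\infty$.

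The last assertions are the standard consequences of (i) and (ii), together with $\inf\overline\cE=\inf\cE$ and the passage $L_c\to0$ described in the introduction.
\end{proof}

\begin{exa}[Simple shear]
For affine boundary values on a cube, Theorem~\ref{theo:main} and Jensen's inequality give
\[
\lim_{\delta\to0}\delta^{-2}W_\delta^\qc(\id+\delta X)=f(\sym X).
\]
For a simple shear of amount $\gamma\ge0$, the strain in principal axes is $e=\frac\gamma2\diag(1,0,-1)$. Put $\gamma'=\min\{\gamma,\frac43\tau\}$. The minimum in \eqref{eq:f} is attained at
\[
k=\tfrac{\gamma'}4\diag(1,1,0),\qquad p=\tfrac{\gamma-\gamma'}2\diag(1,0,-1).
\]
Indeed, the stress $\sigma=2(e-k-p)=\frac{\gamma'}2\diag(1,-1,-2)$ lies in the polar cone of $\cK$, is orthogonal to $k$, belongs to \eqref{eq:tresca}, and satisfies $\sca\sigma p=\tau\|p\|_*$. Thus
\[
f(e)=\tfrac38(\gamma')^2+\tau(\gamma-\gamma').
\]
In physical units, the limiting shear stress at shear strain $\gamma$ is $\min\{\frac34\mu\gamma,\ \sqrt{8\mu\mu_c}\}$. At this scale the relaxed polar factors lower the shear modulus by one quarter before the body yields.
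\end{exa}

\section{Concluding remarks}\label{sec:end}

We have solved Problem~\ref{prob} exactly for $\mu_c=0$, and to leading order as $\mu_c\to0$. We do not obtain the effective energy for a fixed $\mu_c>0$. In particular, the quasiconvex envelope of $\dist^2(F,\SO(3))$ is not determined here.

The compactness statement and the lower bound in Theorem~\ref{theo:main} hold for every choice of $L_c$, since the curvature energy is nonnegative. The upper bound requires $L_c$ to be small compared with the finest twins. It would be useful to know the sharp relation between $L_c$ and $\mu_c$ under which the limit persists, and which size effects appear at the threshold.

Finally, all our results concern global energy minimization. They produce the static theory of Hencky and contain no irreversibility. Whether a dissipative evolution of the Cosserat model converges to the corresponding flow theory of perfect plasticity remains open.

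\begin{thebibliography}{99}\small

\bibitem{A+} A.~Agazzi, K.~Astala, R.~Ba\~nuelos, G.~Bruno, G.~Cassese, D.~Faraco, A.~Guerra, M.~Hormozi, B.~Kirchheim, A.~Koski, V.~Kova\v c, J.~Kristensen, F.~Pasqualotto, I.~Prause, E.~Saksman, V.~\v Sver\'ak, L.~Sz\'ekelyhidi, R.~Tione, A.~Volberg and H.~Yang. Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform. arXiv:2609.28311, 2026.

\bibitem{BIR} J.-F.~Babadjian, F.~Iurlano and F.~Rindler. Concentration versus oscillation effects in brittle damage. \emph{Comm. Pure Appl. Math.} 74, 2021. arXiv:1906.02019.

\bibitem{BFN} L.~Borisov, A.~Fischle and P.~Neff. Optimality of the relaxed polar factors by a characterization of the set of real square roots of real symmetric matrices. arXiv:1606.09085, 2016.

\bibitem{Bou} G.~Bouchitt\'e. Optimization of light structures: the vanishing mass conjecture. arXiv:2001.02022.

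\bibitem{Dac} B.~Dacorogna. \emph{Direct Methods in the Calculus of Variations}. Second edition, Springer, 2008.

\bibitem{DD} A.~DeSimone and G.~Dolzmann. Macroscopic response of nematic elastomers via relaxation of a class of $\SO(3)$-invariant energies. \emph{Arch. Ration. Mech. Anal.} 161, 2002.

\bibitem{FN1} A.~Fischle and P.~Neff. The geometrically nonlinear Cosserat micropolar shear-stretch energy. Part I: A general parameter reduction formula and energy-minimizing microrotations in 2D. \emph{Z. Angew. Math. Mech.} 97, 2017.

\bibitem{FN2} A.~Fischle and P.~Neff. The geometrically nonlinear Cosserat micropolar shear-stretch energy. Part II: Non-classical energy-minimizing microrotations in 3D and their computational validation. \emph{Z. Angew. Math. Mech.} 97, 2017. arXiv:1509.06236.

\bibitem{FNR} A.~Fischle, P.~Neff and D.~Raabe. The relaxed-polar mechanism of locally optimal Cosserat rotations for an idealized nanoindentation and comparison with 3D-EBSD experiments. arXiv:1603.06633, 2016.

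\bibitem{Gas} A.~G\'asp\'ar. Solution of Laczkovich's Lipschitz mapping problem. arXiv:2610.38834, 2026.

\bibitem{GR} L.~Gennaioli and F.~Rindler. Concentration phenomena and the Vanishing Mass Conjecture. arXiv:2608.20899, 2026.

\bibitem{KS} R.~V.~Kohn and G.~Strang. Optimal design and relaxation of variational problems, I--III. \emph{Comm. Pure Appl. Math.} 39, 1986.

\bibitem{MGK} R.~J.~Martin, I.-D.~Ghiba, M.~K\"ohler, D.~Balzani, O.~Sander and P.~Neff. Quasiconvex relaxation of planar Biot-type energies and the role of determinant constraints. arXiv:2501.10853, 2025.

\bibitem{Neff} P.~Neff. The Cosserat couple modulus for continuous solids is zero viz the linearized Cauchy-stress tensor is symmetric. \emph{Z. Angew. Math. Mech.} 86, 2006.

\bibitem{NM} P.~Neff and I.~M\"unch. Simple shear in nonlinear Cosserat elasticity: bifurcation and induced microstructure. \emph{Contin. Mech. Thermodyn.} 21, 2009.

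\bibitem{Sil} M.~\v Silhav\'y. Rank 1 convex hulls of isotropic functions in dimension 2 by 2. \emph{Math. Bohem.} 126, 2001.

\bibitem{Temam} R.~Temam. \emph{Mathematical Problems in Plasticity}. Gauthier-Villars, Paris, 1985.

\end{thebibliography}
\end{document}
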